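# A short proof of Applebaum's theorem on Courrège–Hunt operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Applebaum studied a class of Lévy-type operators on an arbitrary Lie group. His theorem says that they map the second-order Sobolev space boundedly into $L^2$, are symmetric under three explicit conditions, and give Dirichlet forms when symmetric. We give a short proof under weaker hypotheses. The key observation is that the symmetry conditions make the jump part an integral of products of two commuting bounded self-adjoint operators. The computation of the adjoint, on which the original proof rests, is therefore unnecessary. We also show that the intermediate theorem on the adjoint is false as stated, and we correct it.

## 1. Setting and statement

Let $G$ be a Lie group with identity $e$ and right Haar measure $dg$. Let $X_1,\dots,X_n$ be a basis of left-invariant vector fields. Function spaces are real, and repeated indices are summed.

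The translations $R_\tau f(g)=f(g\tau)$ are isometries of every $L^p(G)$. Consequently $R_\tau^*=R_{\tau^{-1}}$ on $L^2$, and the $X_i$ are skew-symmetric on $C_c^1(G)$. Using distributional derivatives, define $W^{2,p}$ by the norm
$$
\|f\|_{2,p}=\|f\|_p+\sum_i\|X_if\|_p+\sum_{i,j}\|X_iX_jf\|_p .
$$
The space $\mathcal H_2(G)$ of [1] is $W^{2,2}$.

Fix $x^1,\dots,x^n\in C_c^\infty(G)$ that are canonical coordinates on a relatively compact neighbourhood $U$ of $e$. Write $X_\tau=x^i(\tau)X_i$, so that $\tau=\exp X_\tau$ for $\tau\in U$. Put
$$
D_\tau=R_\tau-I-X_\tau,\qquad
w(\tau)=\begin{cases}|x(\tau)|^2,&\tau\in U,\\ 1,&\tau\notin U.\end{cases}
$$
A *Lévy measure* is a Borel measure $\rho$ with $\rho(\{e\})=0$ and $\int w\,d\rho<\infty$. This is the usual convention [3], and the one used in the proofs of [1].

The *Courrège–Hunt operator* is
$$
Lf=b^iX_if+a^{ij}X_iX_jf+Nf,\qquad Nf(g)=\int_G D_\tau f(g)\,\nu_g(d\tau).
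$$
Here $b^i$ and $a^{ij}$ are bounded Borel functions, and the matrix $(a^{ij}(g))$ is symmetric and non-negative definite. The jump kernel is $\nu_g(d\tau)=\lambda(g,\tau)\rho(d\tau)$, where $\rho$ is a Lévy measure and $\lambda$ is Borel. In [1] it is written $\nu(g,g\,d\tau)$. We put $\lambda_\tau=\lambda(\cdot,\tau)$ and assume that, for some Borel function $\Lambda$,
$$
0\le\lambda(g,\tau)\le\Lambda(\tau),\qquad \int_G w\Lambda\,d\rho<\infty. \tag{D}
$$

The hypotheses of [1] imply (D). There, each $\nu_g$ is a Lévy measure, $\lambda$ is bounded by a constant $M$ on $G\times U^c$, and some $g'$ satisfies $\lambda(g,\tau)\le\lambda(g',\tau)$ on $G\times U$. Take $\Lambda=\lambda(g',\cdot)$ on $U$ and $\Lambda=M$ on $U^c$.

**Theorem.** *Assume* (D).

**(a) Boundedness.** *For $1\le p\le\infty$, the operator $L:W^{2,p}\to L^p$ is bounded. If $G$ is compact, $L$ is a pseudo-differential operator in the sense of* [1]. *Its symbol at an irreducible unitary representation $\pi$ is*
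$$
\begin{aligned}
\pi(g)^{-1}(L\pi)(g)={}&b^i(g)\,d\pi(X_i)+a^{ij}(g)\,d\pi(X_i)\,d\pi(X_j)\\
&+\int_G\big(\pi(\tau)-I-d\pi(X_\tau)\big)\,\nu_g(d\tau).
\end{aligned}\tag{1}
$$

**(b) Symmetry.** *As in* [1], *let the coordinates satisfy $x(\tau^{-1})=-x(\tau)$. Suppose that $a^{ij}\in C^1(G)$ and that the following hold for every $g\in G$.*

- **(S1)** $b^i(g)=X_ja^{ij}(g)$ *for all $i$.*
- **(S2)** *There is a number $c(g)$ such that, for all $f\in C_c^\infty(G)$,*
$$\int_G f(g\tau^{-1})\big(\lambda(g\tau^{-1},\tau)-\lambda(g,\tau)\big)\rho(d\tau)=-c(g)f(g).$$
- **(S3)** *The measure $\nu_g$ is invariant under $\tau\mapsto\tau^{-1}$.*

*Then $L$ is symmetric on $C_c^\infty(G)$, and there*
$$
Lf(g)=X_i(a^{ij}X_jf)(g)+\frac12\int_G\big(f(g\tau)-2f(g)+f(g\tau^{-1})\big)\,\nu_g(d\tau). \tag{2}
$$

**(c) Dirichlet form.** *Suppose $L$ is symmetric on $C_c^\infty(G)$, whether or not* (S1)–(S3) *hold. Then the form $\mathcal E(f,h)=-\langle Lf,h\rangle$ on $C_c^\infty(G)$ is closable, and its closure is a regular Dirichlet form. It has the Beurling–Deny representation*
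$$
\mathcal E(f,h)=\int_G a^{ij}X_if\,X_jh\,dg+\frac12\iint\big(f(y)-f(g)\big)\big(h(y)-h(g)\big)\,J(dy,dg). \tag{3}
$$
*Here $J$ is the image of $\nu_g(d\tau)\,dg$ under $(\tau,g)\mapsto(g\tau,g)$. It is a symmetric measure carried by the complement of the diagonal.*

In the numbering of the arXiv text of [1], part (a) contains Theorem 6.1 and Corollary 6.1. Part (b) contains Theorem 6.3, where $c$ is one particular function. Part (c) contains Corollary 6.2.

## 2. Previous work and what is new

The theorem, with $p=2$ and stronger hypotheses, is due to Applebaum [1]. I know of no other proof in his generality. His argument has three stages.

1. He splits $L$ into four operators and bounds them by six separate estimates.
2. He adds six hypotheses, most of them on the regularity of the coefficients, and computes $L^*$ by removing the small jumps and passing to a limit.
3. He compares $L$ with $L^*$ and then treats the form.

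The case of constant characteristics is in Kunita [7] and Applebaum [2]. Applebaum and Le Ngan [3] later characterised the operators on Lie groups that satisfy the positive maximum principle.

On $\mathbb R^n$, Sobolev estimates for dominated kernels are classical; see [5, 9]. For kernels with a Lebesgue density, Schilling and Wang [8] compute adjoints and obtain symmetry, again by truncation and a limit. Uemura [10] relates non-local operators to their forms through the carré du champ.

Our proof of (a) carries the classical Taylor–Minkowski argument over to $G$, replacing stage 1 by one estimate on $D_\tau$. Our proof of (c) uses the carré du champ and the standard contraction argument of [4]. I claim no novelty for these devices. The contributions are as follows.

- **A direct proof of symmetry, one jump $\tau$ at a time.** It removes stage 2 entirely. It needs no formula for $L^*$, no truncation of small jumps and no principal values.
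- **Weaker hypotheses.** Of the six added hypotheses, only $a^{ij}\in C^1$ remains. In particular, $\lambda$ need not be continuous.
- **A correction.** The result of stage 2, Theorem 6.2 of [1], is false as stated. Section 4 gives a counterexample and the exact missing condition. The proof of the Theorem does not use that section.

Apart from calculus and measure theory, the proof uses two general Hilbert space facts [6, Ch. VI, §1].

- **(F1)** The form of a densely defined non-negative symmetric operator is closable.
- **(F2)** A closed non-negative quadratic form, set equal to $+\infty$ off its domain, is lower semicontinuous.

## 3. Proof of the Theorem

### (a) Boundedness

For $X$ in the Lie algebra, Taylor's formula along $s\mapsto g\exp sX$ reads
$$
(R_{\exp X}-I-X)f=\int_0^1(1-s)\,R_{\exp sX}X^2f\,ds .
$$
It holds pointwise for smooth $f$. Transposing the formula for $-X$ shows that it holds weakly for all $f\in W^{2,p}$.

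Hence $\|D_\tau f\|_p\le\frac12\|X_\tau^2f\|_p$ for $\tau\in U$. Using the triangle inequality for $\tau\notin U$, we get
$$
\|D_\tau f\|_p\le C\,w(\tau)\,\|f\|_{2,p}\quad(\tau\in G),\qquad C=2+\sup|x|. \tag{4}
$$
By (D) and Minkowski's integral inequality,
$$
\Big\|\int_G|D_\tau f|\,\lambda_\tau\,\rho(d\tau)\Big\|_p\le C\,\|f\|_{2,p}\int_G w\Lambda\,d\rho . \tag{5}
$$
Thus the integral defining $Nf$ converges absolutely almost everywhere, and $N:W^{2,p}\to L^p$ is bounded. For test functions it converges everywhere, by (4) with $p=\infty$. The differential part of $L$ is bounded because its coefficients are.

If $G$ is compact, the real and imaginary parts of the entries of $\pi$ are test functions. Formula (1) follows from $R_\tau\pi(g)=\pi(g)\pi(\tau)$ and $X\pi(g)=\pi(g)\,d\pi(X)$. It is measurable in $g$, as the definition in [1] requires. ∎

### (b) Symmetry

Fix $g$ and $\varphi\in C_c^\infty(G\setminus\{e\})$. Apply (S2) to $f(y)=\varphi(y^{-1}g)$, which vanishes at $g$:
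$$
\int_G\varphi(\tau)\big(\lambda(g\tau^{-1},\tau)-\lambda(g,\tau)\big)\rho(d\tau)=0 .
$$
Since $\varphi$ is arbitrary and $\rho(\{e\})=0$, the bracket vanishes for $\rho$-almost every $\tau$. By Tonelli's theorem, for $\rho$-almost every $\tau$ we have $R_{\tau^{-1}}\lambda_\tau=\lambda_\tau$ almost everywhere on $G$. In other words, **multiplication by $\lambda_\tau$ commutes with $R_\tau$ and with its inverse.** By (D), this multiplication is bounded for $\rho$-almost every $\tau$.

Because $x$ is odd,
$$
S_\tau:=D_\tau+D_{\tau^{-1}}=R_\tau+R_\tau^*-2I .
$$
So, for almost every $\tau$, the operator $\lambda_\tau S_\tau$ is a product of commuting bounded self-adjoint operators. It is therefore self-adjoint.

By (S3), $Nf(g)=\frac12\int S_\tau f(g)\,\nu_g(d\tau)$. Together with (S1), this is (2). For test functions $f,h$, Fubini's theorem applies by (5) and (S3), and gives
$$
\langle Lf,h\rangle=-\int_G a^{ij}X_if\,X_jh\,dg+\frac12\int_G\langle\lambda_\tau S_\tau f,h\rangle\,\rho(d\tau).
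$$
Both terms are symmetric in $f$ and $h$. ∎

### (c) The Dirichlet form

We first show that $\int Lu\,dg=0$ for $u\in C_c^\infty(G)$. If $G$ is compact, this is just $\langle Lu,1\rangle=\langle u,L1\rangle=0$. In general, choose test functions $0\le\chi_m\le1$ that equal $1$ on $(\operatorname{supp}u)U$ and tend to $1$ pointwise. On $\operatorname{supp}u$,
$$
L\chi_m(g)=\int_{U^c}\big(\chi_m(g\tau)-1\big)\,\nu_g(d\tau),
$$
which tends to $0$ boundedly by (D). Since $Lu\in L^1$ by (a),
$$
\int Lu\,dg=\lim_m\langle Lu,\chi_m\rangle=\lim_m\langle u,L\chi_m\rangle=0 .
$$

For test functions $f,h$, the product rule gives
$$
L(fh)-fLh-hLf=2a^{ij}X_if\,X_jh+\int_G(R_\tau f-f)(R_\tau h-h)\,\lambda_\tau\,\rho(d\tau).
$$
Integrating over $G$ gives (3). The double integral converges absolutely, by the case $f=h$ and the Cauchy–Schwarz inequality. If $f$ and $h$ have disjoint supports, then $\langle Lf,h\rangle=\iint f(y)h(g)\,J(dy,dg)$. Such integrals determine $J$, which does not charge the diagonal. Hence $J$ is symmetric.

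By (3), $-L\ge0$, so $\mathcal E$ is closable by (F1). Its closure $\overline{\mathcal E}$ is regular because $C_c^\infty(G)$ is a core.

It remains to check that $\theta(t)=(0\vee t)\wedge1$ operates on $\overline{\mathcal E}$. Choose smooth functions $\theta_m\to\theta$ pointwise, with $\theta_m(0)=0$ and $|\theta_m'|\le1$. Given $f$ in the domain of $\overline{\mathcal E}$, choose test functions $f_m\to f$ in the form norm. Then $\theta_m(f_m)\to\theta(f)$ in $L^2$. By (F2) and (3),
$$
\overline{\mathcal E}\big(\theta(f),\theta(f)\big)\le\liminf_m\mathcal E\big(\theta_m(f_m),\theta_m(f_m)\big)\le\lim_m\mathcal E(f_m,f_m)=\overline{\mathcal E}(f,f).
$$
So $\overline{\mathcal E}$ is a Dirichlet form. ∎

This completes the proof of the Theorem.

**Remark 1.** After Theorem 6.3, [1] raises the possibility that its conditions force $\nu_g$ to be independent of $g$. They do not. On $\mathbb T^2$, take a non-zero symmetric Lévy measure $\rho$ carried by $U\cap(\mathbb T\times\{0\})$, and put $a=b=0$ and $\lambda(g,\tau)=2+\cos g_2$. All the hypotheses hold, with $c=0$.

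**Remark 2.** The results of [1] on Feller semigroups $(T_t)$ on compact groups (Lemma 4.1, Theorems 4.1 and 4.2) follow directly from the definition of the symbol. Let $\mathcal A$ be the generator and $p_t$ the transition kernel. Apply the bounded linear map $F\mapsto\pi(g)^{-1}F(g)$ to the identities
$$
T_t\pi=\int\pi(y)\,p_t(\cdot,dy),\qquad T_{s+t}\pi=T_sT_t\pi,\qquad (\alpha-\mathcal A)^{-1}\pi=\int_0^\infty e^{-\alpha t}\,T_t\pi\,dt .
$$
When the entries of $\pi$ lie in the domain of $\mathcal A$, apply it also to $\frac d{dt}T_t\pi=T_t\mathcal A\pi$. This gives all three results.

## 4. The adjoint

We now correct the step that our proof avoids. The comments refer to the arXiv text of [1].

Put $\delta_\tau=R_{\tau^{-1}}\lambda_\tau-\lambda_\tau$. The additional hypotheses of [1] amount to the following.

- **(E1)** $b^i\in C^1$ and $a^{ij}\in C^2$, with bounded derivatives up to those orders.
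- **(E2)** $\lambda_\tau\in C^1$ for $\rho$-almost every $\tau$, and $\int\|X_\tau\lambda_\tau\|_1\,\rho(d\tau)<\infty$. The function $c=\int X_\tau\lambda_\tau\,\rho(d\tau)$ is bounded.
- **(E3)** $|\delta_\tau(g)|\le K|x(\tau)|$ on $G\times U$, for some constant $K$.

It is also assumed there that $\lambda>0$ almost everywhere for $\nu_g(d\tau)\,dg$, which is automatic.

Theorem 6.2 of [1] asserts that these hypotheses imply $C_c^\infty(G)\subset\operatorname{Dom}L^*$, and gives a formula for $L^*$. Here $L$ may be given the domain $C_c^\infty(G)$ or $W^{2,2}$; by (a) and density, the adjoint is the same. In the proof, the estimate of the operator called $R_\rho^{(1)}$ replaces $\int_U|x|\,d\rho$, which may be infinite, by $\int_U|x|^2\,d\rho$. The correct statement is as follows.

**Proposition.** *Assume* (D) *and* (E1)–(E3). *Then $k=\int_G\delta_\tau\,\rho(d\tau)$ converges absolutely in $L^1_{\rm loc}$. A test function $f$ lies in $\operatorname{Dom}L^*$ if and only if $kf\in L^2$. In that case*
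$$
\begin{aligned}
L^*f={}&X_iX_j(a^{ij}f)-X_i(b^if)+(c+k)f\\
&+\int_G\big[\lambda_\tau D_\tau^*f+\delta_\tau\,(R_{\tau^{-1}}f-f)\big]\rho(d\tau),
\end{aligned}\tag{6}
$$
*where $D_\tau^*=R_{\tau^{-1}}-I+X_\tau$. In particular, $C_c^\infty(G)\subset\operatorname{Dom}L^*$ if and only if $k\in L^2_{\rm loc}$.*

Formula (6) is a rearrangement of the formula in [1]. In the Euclidean setting of [8], the counterpart of $k$ is controlled by a separate hypothesis, (H5).

*Proof.* For $\tau\in U$, integration along $s\mapsto g\exp(-sX_\tau)$ gives
$$
\|\delta_\tau\|_1\le\|X_\tau\lambda_\tau\|_1,\qquad \|R_{\tau^{-1}}f-f\|_2\le\|X_\tau f\|_2 .
$$
For $\tau\notin U$ we have $|\delta_\tau|\le\Lambda(\tau)$. With (E2) and (D), this proves the assertion about $k$.

The product rule gives
$$
D_\tau^*(\lambda_\tau f)=\big[\lambda_\tau D_\tau^*f+\delta_\tau(R_{\tau^{-1}}f-f)\big]+(X_\tau\lambda_\tau+\delta_\tau)f .
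$$
Estimate (4) holds for $D_\tau^*$, with the same proof. By (E3) and the bounds above, the square bracket has $L^2$ norm at most $C_f(1+\Lambda(\tau))w(\tau)$, which is $\rho$-integrable. The last term is $\rho$-integrable in $L^1$.

For a test function $h$, we may therefore apply Fubini's theorem to
$$
\langle Nh,f\rangle=\int_G\langle h,D_\tau^*(\lambda_\tau f)\rangle\,\rho(d\tau).
$$
Integrating the differential part by parts, we obtain $\langle Lh,f\rangle=\int hF\,dg$, where $F$ is the right side of (6). Thus $f\in\operatorname{Dom}L^*$ exactly when $F\in L^2$. Every term of $F$ other than $kf$ lies in $L^2$. ∎

**Counterexample to Theorem 6.2 of [1].** Let $G=\mathbb R/2\pi\mathbb Z$, identified with $(-\pi,\pi]$ and equipped with Lebesgue measure. Take $U=(-1,1)$ and $a=b=0$. For $m\ge1$ put $t_m=4^{-m}$, and let $\rho$ consist of an atom of mass $8^m$ at each of the points $\pm t_m$. This is a Lévy measure, since $\sum 8^mt_m^2<\infty$.

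Choose a non-zero $\varphi\in C_c^\infty((2,3))$ with $0\le\varphi\le1$. Set
$$
\lambda(g,\pm t_m)=1-t_m\,\varphi(g/t_m),
$$
and set $\lambda(g,\tau)=1$ for all other $\tau$. The hypotheses of Theorem 6.2 hold:

- We have $\frac34\le\lambda\le1=\lambda(0,\cdot)$. This gives positivity, and domination with $g'=0$.
- For $\tau=\pm t_m$, the function $\lambda_\tau$ is smooth and $\|X_\tau\lambda_\tau\|_1=t_m^2\|\varphi'\|_1$. This is $\rho$-integrable.
- At each $g$, at most one $m$ contributes to $c(g)$, and the terms for $\pm t_m$ cancel. So $c=0$.
- We have $|\delta_\tau|\le|\tau|$.

Put $\psi(s)=\varphi(s-1)-2\varphi(s)+\varphi(s+1)$. This is a non-zero function supported in $(1,4)$, and
$$
k(g)=-\sum_{m\ge1}2^m\,\psi(4^mg).
$$
The summands have disjoint supports, and each has $L^2$ norm $\|\psi\|_2$. Hence $k\notin L^2(G)$. By the Proposition, the test function $1$ is not in $\operatorname{Dom}L^*$.
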